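\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Xb}{\mathbf{x}}
\newcommand{\Yb}{\mathbf{y}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ht}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Es}[1]{\mathbb{E}\left[#1\right]}

\title{Freezing never lowers the expected height\\ of random recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the height of a tree built by uniform attachment with freezing to that of a random recursive tree of the same size. We prove that the former dominates the latter in the increasing convex order, for every size and every freezing schedule. In particular, the random recursive tree minimizes the expected height, which answers a question of Brandenberger, Briend, Cairns, Khanfir and Kortchemski. We also identify all minimizers. Stochastic domination is known to fail, but we show that it holds up to a polynomially small error, uniformly in the schedule. The proofs combine a path-switching argument with inequalities for the height distribution of random recursive trees.
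\end{abstract}

\section{Introduction}

Uniform attachment with freezing, introduced by Bellin, Blanc-Renaudie, Kammerer and Kortchemski \cite{BBKK}, is a model of growing trees in which vertices may lose the ability to receive children. Its scaling limits are studied in \cite{BBKK2}, its connection with the height of SIR infection trees in \cite{KKS}, and its degrees in \cite{EL}. Here we determine how low such a tree can be.

The model takes as input a \emph{choice sequence} $\Xb=(x_1,\dots,x_m)\in\{-1,+1\}^m$. Initially there is one vertex, the root, and it is active. At time $j$ a uniform active vertex is chosen. If $x_j=+1$ it receives a new active child, and if $x_j=-1$ it becomes frozen. Thus $S_j=1+x_1+\dots+x_j$ vertices are active after time $j$. Let $\XX_n$ be the set of choice sequences, of any length $m$, which have $n$ entries $+1$ and satisfy $S_j>0$ for $j<m$. For $\Xb\in\XX_n$ the final rooted tree $\T(\Xb)$ has $n$ edges. The random recursive tree is $\R_n=\T((+1)^n)$, where $(+1)^n$ is the constant sequence of length $n$. We write $\Ht(T)$ for the height of a tree $T$.

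Addario-Berry and Ford \cite[Corollary 1.3]{AF} proved that
\begin{equation}\label{eq:AF}
\Es{\Ht(\R_n)}=e\log n-\tfrac32\log\log n+O(1),\qquad
\Pr{|\Ht(\R_n)-\Es{\Ht(\R_n)}|\ge k}=O(e^{-k/(3e)}),
\end{equation}
uniformly in $n$ and $k$. It was asked in \cite{BBKK} whether $\Ht(\T(\Xb))$ stochastically dominates $\Ht(\R_n)$ for all $\Xb\in\XX_n$. Brandenberger, Briend, Cairns, Khanfir and Kortchemski \cite{BBCKK} observed that it does not: the alternating sequence produces a tree of height $1$ with probability $2^{1-n}$, against $1/n!$ for $\R_n$. Their main theorem is that nevertheless
\begin{equation}\label{eq:old}
\begin{gathered}
\min_{\Xb\in\XX_n}\Es{\Ht(\T(\Xb))}\ge e\log n-5\log\log n\quad\text{for large }n,\\
\min_{\Xb\in\XX_n}\Pr{\Ht(\T(\Xb))\ge e\log n-5\log\log n}\to1 .
\end{gathered}
\end{equation}
They ask \cite[Section 4, Question (1)]{BBCKK} whether the first minimum is in fact $\Es{\Ht(\R_n)}$. Our main result gives a positive answer, in a stronger form.

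\begin{thm}\label{thm:main}
For every $n\ge1$, every $\Xb\in\XX_n$ and every nondecreasing convex function $\varphi$,
\[
\Es{\varphi(\Ht(\T(\Xb)))}\ge\Es{\varphi(\Ht(\R_n))}.
\]
In particular,
\[
\min_{\Xb\in\XX_n}\Es{\Ht(\T(\Xb))}=\Es{\Ht(\R_n)}.
\]
For $n\ge4$, the minimum is attained exactly by the sequences that begin with $(+1)^{n-1}$. For these sequences $\T(\Xb)$ has the law of $\R_n$.
\end{thm}

Our second result evaluates the other minimum in \eqref{eq:old} asymptotically, at all thresholds simultaneously. It says that the stochastic domination asked for in \cite{BBKK} holds up to a vanishing error.

\begin{thm}\label{thm:stoch}
There are constants $C,\gamma>0$ such that for every $n\ge1$ and every $h$,
\[
0\le\Pr{\Ht(\R_n)\ge h}-\min_{\Xb\in\XX_n}\Pr{\Ht(\T(\Xb))\ge h}\le Cn^{-\gamma}.
\]
\end{thm}

The alternating sequence shows that an error term is necessary. Theorem \ref{thm:stoch} and \eqref{eq:AF} give the following bound, in which only $k\le e\log n$ needs to be considered.

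\begin{cor}
There are constants $C,\gamma>0$ such that for all $n\ge3$ and $k\ge0$,
\[
\min_{\Xb\in\XX_n}\Pr{\Ht(\T(\Xb))\ge e\log n-\tfrac32\log\log n-k}\ge1-Ce^{-\gamma k}.
\]
\end{cor}

The examples of \cite{BBCKK} show that the expected height is not monotone under several natural local changes of $\Xb$. We therefore decompose the tree instead. Removing the first edge of $\T(\Xb)$ leaves two trees with freezing. Let $\pi_\Xb(a)$, for $1\le a\le n$, be the probability that the one containing the root has $a$ vertices. Without freezing this law is uniform, as for P\'olya's urn. In general it has the following shape.

\begin{prop}\label{prop:split}
Let $n\ge1$, $\Xb\in\XX_n$ and $N=n+1$. Then $\pi_\Xb$ is symmetric and convex:
\[
\pi_\Xb(a)=\pi_\Xb(N-a),\qquad\text{and}\qquad \pi_\Xb(a-1)+\pi_\Xb(a+1)\ge2\pi_\Xb(a)\quad\text{for }2\le a\le N-2.
\]
If $n\ge3$ and $\Xb$ does not begin with $(+1)^{n-1}$, then $\pi_\Xb$ is not uniform.
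\end{prop}

By induction, both parts may be replaced with random recursive trees. It then remains to prove that among symmetric convex splitting laws, the uniform one gives the lowest tree. This is false for individual values of the distribution function, and the proof lets consecutive heights compensate each other. Theorem \ref{thm:stoch} is obtained by applying Theorem \ref{thm:main} to many subtrees, whose roots lie at random heights.

\paragraph{Outline.} Section \ref{sec:split} proves Proposition \ref{prop:split}. Section \ref{sec:compare} compares splitting laws and proves Theorem \ref{thm:main}. Section \ref{sec:stoch} proves Theorem \ref{thm:stoch}, and Section \ref{sec:open} lists some remaining questions.

\section{Freezing unbalances the first split}\label{sec:split}

\subsection{Histories and zigzags}

A \emph{history} is a list of the vertices chosen at each time. All histories of $\Xb$ have the same probability $\prod_j1/S_{j-1}$; see also \cite[Section 2.4]{BBKK}. This gives a branching property.

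\begin{lem}\label{lem:branch}
Suppose that $\Xb$ begins with $(+1)^{K-1}$. Let $T_1,\dots,T_K$ be the trees left by removing the first $K-1$ edges of $\T(\Xb)$, rooted at the first $K$ vertices. Let $E_i$ be the set of times $j\ge K$ at which a vertex of $T_i$ is chosen. The family $(T_i,E_i)_{i\le K}$ is independent of the first $K-1$ edges. Given $E_1,\dots,E_K$, the trees $T_i$ are independent, and $T_i$ has the law of $\T((x_j)_{j\in E_i})$.
\end{lem}

\begin{proof}
The first $K-1$ edges play no role in later choices. The continuations of the history with prescribed $E_1,\dots,E_K$ are equally likely, and they form the product of the sets of histories of the sequences $(x_j)_{j\in E_i}$.
\end{proof}

Fix $\Xb\in\XX_n$ and put $N=n+1$. Freezing steps at the end do not change the tree, so in this section we assume that $\Xb$ has length $2n+1$ and ends with no active vertex.

A \emph{zigzag with $a$ peaks} is a word $u=(u_0,\dots,u_{2a})$ with $u_0=u_{2a}=0$, whose other entries are distinct times, such that:
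\begin{itemize}
\item the \emph{peaks} $u_1,u_3,\dots,u_{2a-1}$ are freezing times;
\item the entries $u_2,u_4,\dots,u_{2a-2}$ are attachment times;
\item each peak is larger than both of its neighbours.
\end{itemize}
All entries of even index, including the two zeros, are called \emph{valleys}. Let $\Omega_a$ be the set of pairs $(u,w)$ of zigzags, with $a$ and $N-a$ peaks respectively, which together use each of the times $2,\dots,2n+1$ once.

\begin{lem}\label{lem:zigzag}
The probability $\pi_\Xb(a)$ is proportional to $\#\Omega_a$.
\end{lem}

\begin{proof}
Encode a history by a plane binary tree in which active vertices are empty slots. At time $j$, the chosen slot receives the label $j$. If $x_j=-1$ it becomes a leaf. If $x_j=+1$ it gets two new slots, the left one for the chosen vertex and the right one for its new child. This identifies histories with increasing plane binary trees whose internal nodes are the attachment times and whose leaves are the freezing times.

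The left subtree of the node $1$ has one leaf for each vertex in the root component of the split. Read the labels of each of the two subtrees in infix order, and add a zero at both ends of each word. If the left subtree has $a$ leaves, this gives an element of $\Omega_a$. The map is bijective, since a subtree is recovered by recursively cutting its word at the smallest nonzero entry. This is the classical correspondence between increasing binary trees and permutations \cite[Section 1.5]{Sta}.
\end{proof}

\subsection{Switching two zigzags}

We use the tail-switching idea of Karlin and McGregor \cite{KM} and Gessel and Viennot \cite{GV} twice. Switching from the left identifies the first differences of $\#\Omega_a$, and switching from the right compares them.

Let $I_i(u)$ be the closed interval with endpoints $u_{i-1}$ and $u_i$. Suppose that $(u,w)\in\Omega_a$, that $i$ and $j$ have the same parity, and that $I_i(u)$ meets $I_j(w)$. Then both valleys of these two steps are smaller than both peaks. Hence
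\[
(w_0,\dots,w_{j-1},u_i,u_{i+1},\dots)\qquad\text{and}\qquad(u_0,\dots,u_{i-1},w_j,w_{j+1},\dots)
\]
are zigzags, and their two new intervals also meet. Note also that if $I_i(u)$ lies entirely above $I_j(w)$, then $I_{i+1}(u)$ cannot lie entirely below $I_{j+1}(w)$, because $u_i>w_j$. So two aligned zigzags cannot change order without meeting.

\begin{proof}[Proof of Proposition \ref{prop:split}]
Symmetry follows by exchanging $u$ and $w$. For $1\le a\le(N-1)/2$, put $b=N-a-1\ge a$ and
\[
\D_a=\{(u,w)\in\Omega_a:\ I_i(u)\text{ lies entirely below }I_{i+2}(w)\text{ for all }1\le i\le2a\}.
\]
Since $0\in I_1(u)$, a pair in $\Omega_a$ belongs to $\D_a$ exactly when none of these pairs of intervals meet.

\paragraph{Switching from the left.} Let $(u,w)\in\Omega_{a+1}$, so that $w$ has $b$ peaks. Compare $I_{i+2}(u)$ with $I_i(w)$ for $i=1,\dots,2a$. Since $0\in I_1(w)$ and $0\in I_{2a+2}(u)$, they meet for some $i$. Take the first such $i$. At all earlier indices, the interval of $u$ lies above that of $w$. Define
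\[
u'=(w_0,\dots,w_{i-1},u_{i+2},\dots,u_{2a+2}),\qquad w'=(u_0,\dots,u_{i+1},w_i,\dots,w_{2b}).
\]
Then $(u',w')\in\Omega_a$, and $i$ is the first index for which $I_i(u')$ meets $I_{i+2}(w')$. Conversely, any pair in $\Omega_a\setminus\D_a$ can be switched back at its first meeting. We have a bijection from $\Omega_{a+1}$ onto $\Omega_a\setminus\D_a$, so
\begin{equation}\label{eq:diff}
\#\Omega_a-\#\Omega_{a+1}=\#\D_a .
\end{equation}

\paragraph{Switching from the right.} Reverse both words, apply the previous map, and reverse again. This is another injection from $\Omega_{a+1}$ to $\Omega_a$. Explicitly, let $\delta=2b-2a$, and let $j\le2a$ be the largest index for which $I_j(u)$ meets $I_{j+\delta}(w)$. The image of $(u,w)$ is
\[
u''=(u_0,\dots,u_{j-1},w_{j+\delta},\dots,w_{2b}),\qquad w''=(w_0,\dots,w_{j+\delta-1},u_j,\dots,u_{2a+2}).
\]
We have $u_i\ge w_{i+\delta}$ for $j\le i\le2a$. Indeed $w_{2a+\delta}=0$, and for $j\le i<2a$ the interval $I_{i+1}(u)$ lies above $I_{i+1+\delta}(w)$. Therefore
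\[
u''_i\le u_i\quad(0\le i\le2a),\qquad w''_i\ge w_i\quad(0\le i\le2b).
\]
If $a+1\le(N-1)/2$, these inequalities show that $\D_{a+1}$ is mapped into $\D_a$. Thus $\#\D_{a+1}\le\#\D_a$.

By \eqref{eq:diff}, the differences $\pi_\Xb(a)-\pi_\Xb(a+1)$ are nonnegative and nonincreasing for $a\le(N-1)/2$. By symmetry they change sign under $a\mapsto N-1-a$. They are therefore nonincreasing on the whole range, which is the convexity.

\paragraph{Non-uniformity.} Suppose that $n\ge3$ and that $\Xb$ does not begin with $(+1)^{n-1}$. The last two attachment times are then larger than the first freezing time $f$. Deleting the times $1$ and $f$ from $\Xb$ leaves an element of $\XX_{n-1}$. Consider its history in which attachments always use the leftmost empty slot and freezings the rightmost one. In the corresponding zigzag $w$, written with the original times, the attachment times appear in decreasing order. Hence $w_2,w_3,w_4>f$ and $((0,f,0),w)\in\D_1$. By \eqref{eq:diff}, $\pi_\Xb(1)>\pi_\Xb(2)$.
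\end{proof}

\section{Convex splitting laws give higher trees}\label{sec:compare}

\subsection{The height distribution of random recursive trees}

It is now convenient to count vertices. For $k\ge1$, let $H_k$ have the law of $\Ht(\R_{k-1})$, and set $F_k^h=\Pr{H_k\le h}$. Removing the first edge gives
\begin{equation}\label{eq:rec}
(k-1)F_k^h=\sum_{j=1}^{k-1}F_j^{h-1}F_{k-j}^h .
\end{equation}
For $h\ge0$ we also put $F_0^h=1$, and we define $\rho_k^h\in[0,1]$ by
\[
F_{k+1}^h=(1-\rho_k^h)F_k^h\qquad(k\ge0),
\]
with the convention $\rho_k^0=1$ for $k\ge1$. In particular $\rho_0^h=0$. For $h,k\ge1$ we have $F_k^h>0$, and we set
\[
v_k^h=1-\frac{F_k^{h-1}}{F_k^h}=\Pr{H_k=h\mid H_k\le h}.
\]
For $h,k\ge1$, subtracting \eqref{eq:rec} at two consecutive sizes yields
\begin{align}
k\rho_k^hF_k^h&=\sum_{j=0}^{k-1}\rho_j^{h-1}F_j^{h-1}F_{k-j}^h\label{eq:I}\\
&=F_k^h-F_k^{h-1}+\sum_{j=1}^{k-1}\rho_j^hF_j^hF_{k-j}^{h-1}.\label{eq:II}
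\end{align}
For \eqref{eq:I}, write $kF_k^h=\sum_{j=0}^{k-1}F_j^{h-1}F_{k-j}^h$ and $kF_{k+1}^h=\sum_{j=0}^{k-1}F_{j+1}^{h-1}F_{k-j}^h$. For \eqref{eq:II}, write instead $kF_{k+1}^h=F_k^{h-1}+\sum_{j=1}^{k-1}F_{j+1}^hF_{k-j}^{h-1}$. Bounding $F_{k-j}^h$ by $1$ in \eqref{eq:I} leaves a telescoping sum, so
\begin{equation}\label{eq:lip}
F_k^h-F_{k+1}^h\le1/k .
\end{equation}

The log-concavity of $k\mapsto F_k^h$, that is, the monotonicity of $\rho_k^h$ in $k$, can be deduced from a theorem of Bender and Canfield \cite{BC}. We need a quantitative version, which we prove directly.

\begin{lem}\label{lem:hazard}
For all $h,k\ge1$, we have $\rho_k^h\le\rho_k^{h-1}$ and
\[
\text{\rm(i)}\quad\rho_{k+1}^h-\rho_k^h\ge\frac{v_{k+1}^h-v_k^h}{k+1}\ge0,
\qquad\qquad
\text{\rm(ii)}\quad\rho_k^h-\rho_k^{h+1}\ge\frac{v_k^h}{k}.
\]
\end{lem}

\begin{proof}
We use Chebyshev's association inequality in the following form: reweighting a law by a nondecreasing density does not decrease the mean of a nondecreasing function.

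We prove (i) by induction on $h$, and then on $k$. We may thus assume that $\rho_j^{h-1}$ is nondecreasing in $j\ge0$, which is clear for $h=1$, and that $\rho_1^h\le\dots\le\rho_k^h$. Let $J_k$ have law
\[
\Pr{J_k=j}=\frac{F_j^{h-1}F_{k-j}^h}{kF_k^h},\qquad0\le j\le k-1 .
\]
By \eqref{eq:I}, $\rho_k^h=\mathbb{E}[\rho^{h-1}_{J_k}]\le\rho_k^{h-1}$. The law of $J_{k+1}$ given $J_{k+1}<k$ has a density proportional to $1-\rho_{k-j}^h$ with respect to the law of $J_k$. This density is nondecreasing in $j$, so $\mathbb{E}[\rho^{h-1}_{J_{k+1}}\mid J_{k+1}<k]\ge\rho_k^h$. Consequently
\[
\rho_{k+1}^h-\rho_k^h\ge\Pr{J_{k+1}=k}(\rho_k^{h-1}-\rho_k^h)
=\frac{F_k^{h-1}(\rho_k^{h-1}-\rho_k^h)}{(k+1)F_{k+1}^h}
=\frac{v_{k+1}^h-v_k^h}{k+1},
\]
and this quantity is nonnegative.

Both sides of (ii) vanish for $k=1$. For $k\ge2$, let $J$ and $J'$ take values in $\{1,\dots,k-1\}$, with probabilities proportional to $F_j^hF_{k-j}^{h-1}$ and $F_j^hF_{k-j}^{h+1}$ respectively. By \eqref{eq:II} at height $h$ and \eqref{eq:I} at height $h+1$,
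\[
k\rho_k^h=v_k^h+(k-1)\mathbb{E}[\rho_J^h],\qquad k\rho_k^{h+1}=(k-1)\mathbb{E}[\rho_{J'}^h].
\]
The density of $J$ with respect to $J'$ is proportional to $(1-v_{k-j}^h)(1-v_{k-j}^{h+1})$, which is nondecreasing in $j$ by (i). Hence $\mathbb{E}[\rho_J^h]\ge\mathbb{E}[\rho_{J'}^h]$.
\end{proof}

\subsection{Comparing a split with an average of less balanced ones}

Fix $N$ and an integer $t\ge0$. For $1\le a\le N-1$, set
\[
g_t(a)=\sum_{h\ge t}\left(2-F_a^hF_{N-a}^{h-1}-F_a^{h-1}F_{N-a}^h\right).
\]
If $\pi$ is a symmetric law on $\{1,\dots,N-1\}$ and $(H'_k)$ is an independent copy of $(H_k)$, then
\begin{equation}\label{eq:g}
\sum_a\pi(a)\,\Es{\left(\max(H_a,1+H'_{N-a})-t\right)_+}=\frac12\sum_a\pi(a)g_t(a).
\end{equation}
Shifting the index in one of the two products gives
\begin{equation}\label{eq:regroup}
g_t(a)=1-F_a^tF_{N-a}^{t-1}+\sum_{h\ge t}\left(2-W_h(a)\right),\qquad
W_h(a)=F_{N-a}^h\left(F_a^{h-1}+F_a^{h+1}\right).
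\end{equation}
After this regrouping, the terms can be treated one at a time.

\begin{lem}\label{lem:W}
If $h\ge0$ and the positive integers $s,c$ satisfy $2s\le c\le N/2$, then
\[
\frac1s\sum_{a=1}^sW_h(a)\le W_h(c).
\]
\end{lem}

\begin{proof}
Both sides vanish for $h=0$. Let $h\ge1$, and omit the superscript $h$. For $1\le a\le c$, put
\[
M_a=\frac{F_aF_{N-a}}{F_cF_{N-c}},\qquad Q_a=\frac{F_a^{h+1}}{F_a}\ge1,
\qquad\text{so that}\qquad\frac{W_h(a)}{F_cF_{N-c}}=M_a(1-v_a+Q_a).
\]
For $1\le i<c$ we have $N-i-1\ge c$, and Lemma \ref{lem:hazard} gives
\begin{equation}\label{eq:ratios}
\frac{M_i}{M_{i+1}}=\frac{1-\rho_{N-i-1}}{1-\rho_i}\le1-(\rho_c-\rho_i)\le1-\frac{v_c-v_i}{c},
\qquad
\frac{Q_{i+1}}{Q_i}=\frac{1-\rho_i^{h+1}}{1-\rho_i}\ge1+\frac{v_i}{i}.
\end{equation}
In particular $M_a\le1$, so $M_a(1-v_a+Q_a)\le2M_a+Q_a-1$. Also $Q_c-Q_a\ge\sum_{i=a}^{c-1}v_i/i$. Therefore
\begin{equation}\label{eq:Wdiff}
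\frac{W_h(a)-W_h(c)}{F_cF_{N-c}}\le2M_a-2+v_c-\sum_{i=a}^{c-1}\frac{v_i}{i}.
\end{equation}

Since $0=v_1\le\dots\le v_c\le1$, we can define a random variable $Z$ by $\Pr{Z=0}=1-v_c$ and $\Pr{Z=z}=v_z-v_{z-1}$ for $2\le z\le c$. Let $\beta=1-1/c$. By \eqref{eq:ratios} and the association inequality,
\[
M_a\le\prod_{i=a}^{c-1}\Es{\beta^{\one_{Z>i}}}\le\Es{\beta^{(Z-a)_+}}.
\]
The average of the right side of \eqref{eq:Wdiff} over $1\le a\le s$ is thus at most $\Es{\Theta(Z)\one_{Z\ge2}}$, where
\[
\Theta(z)=\frac1s\sum_{a=1}^s\Bigg(2\beta^{(z-a)_+}-1-\sum_{i=\max(a,z)}^{c-1}\frac1i\Bigg).
\]
It suffices to show that $\Theta(z)\le0$ for $2\le z\le c$.

The function $s\mapsto(\beta^{-s}-1)/s$ is increasing on $(0,\infty)$, and $s\le c/2$. Hence
\[
\Theta(c)+1=\frac{2c}{s}\beta^c(\beta^{-s}-1)\le4\beta^{c/2}(1-\beta^{c/2})\le1 .
\]
Next, for $z<c$,
\[
\Theta(z+1)-\Theta(z)=\frac1s\sum_{a=1}^{\min(s,z)}\left(\frac1z-\frac2c\beta^{z-a}\right).
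\]
If $z\le s$, each term is nonnegative because $z\le c/2$. If $z>s$, the right side equals
\[
\frac1z-\frac{\beta^{z-c}}{c}\,(\Theta(c)+1)\ge\frac1z-\frac{\beta^{z-c}}c\ge0,
\]
since $\beta^{c-z}\ge z/c$ by Bernoulli's inequality. So $\Theta(z)\le\Theta(c)\le0$.
\end{proof}

\begin{prop}\label{prop:convex}
For every symmetric convex law $\pi$ on $\{1,\dots,N-1\}$ and every integer $t\ge0$,
\[
\sum_{a=1}^{N-1}\pi(a)g_t(a)\ge\frac1{N-1}\sum_{a=1}^{N-1}g_t(a).
\]
The inequality is strict if $t=0$, $N\ge5$ and $\pi$ is not uniform.
\end{prop}

\begin{proof}
The product $F_a^tF_{N-a}^{t-1}$ is nondecreasing in $a\le N/2$. Indeed it vanishes if $t=0$, and otherwise $\rho_a^t\le\rho_a^{t-1}\le\rho_{N-a-1}^{t-1}$ for $a+1\le N/2$. By \eqref{eq:regroup} and Lemma \ref{lem:W},
\begin{equation}\label{eq:coarse}
\bar g_t(s):=\frac1s\sum_{a=1}^sg_t(a)\ge g_t(c)\qquad\text{whenever }2\le2s\le c\le N/2 .
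\end{equation}
This is strict for $t=0$ and $N\ge5$, since $W_{N-3}(c)=2>W_{N-3}(1)$ and $W_{N-3}\le2$.

Let $L=\lfloor N/2\rfloor$ and $d(a)=\pi(a)-1/(N-1)$, with positive and negative parts $d_+$ and $d_-$. The sequence $d$ is convex, it is nonincreasing on $\{1,\dots,L\}$, and $d(L)\le0$. Define nonnegative measures by
\[
\lambda(s)=s\,(d_+(s)-d_+(s+1))\quad(1\le s<L),\qquad
\nu(c)=\left(1-\tfrac12\one_{c=N/2}\right)d_-(c)\quad(1\le c\le L).
\]
They have the same total mass, which is positive unless $\pi$ is uniform. By symmetry and summation by parts,
\[
\frac12\sum_{a=1}^{N-1}d(a)g_t(a)=\sum_s\lambda(s)\bar g_t(s)-\sum_c\nu(c)g_t(c).
\]
In view of \eqref{eq:coarse}, it is enough to couple $\lambda$ and $\nu$ so that $2s\le c$. The quantile coupling does this provided that
\begin{equation}\label{eq:transport}
\sum_{c\le2k+1}\nu(c)\le\sum_{s\le k}\lambda(s)\qquad\text{for all }k\ge0 .
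\end{equation}
If $k\ge L$ or $d(k+1)\le0$, the right side is the total mass. Otherwise it equals $\sum_{i=1}^k(d(k+1-i)-d(k+1))$, a sum of nonnegative terms. In that case $\nu$ vanishes on $\{1,\dots,k+1\}$, we have $2k+1\le N-1$, and convexity gives
\[
-d(k+1+i)\le d(k+1-i)-2d(k+1)\le d(k+1-i)-d(k+1)\qquad(1\le i\le k).
\]
Taking positive parts and summing over $i$ proves \eqref{eq:transport}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We argue by induction on $n$, starting from the trivial case $n=0$. On $\{0,\dots,n\}$, a nondecreasing convex function is a constant plus a nonnegative combination of the functions $(\,\cdot-t)_+$ with $t\ge0$ an integer. It suffices to treat these.

Let $T_1$ and $T_2$ be the trees left by removing the first edge, with $T_1$ containing the root. Then $\Ht(\T(\Xb))=\max(\Ht(T_1),1+\Ht(T_2))$. The function $(y,z)\mapsto(\max(y,1+z)-t)_+$ is nondecreasing and convex in each variable. Condition as in Lemma \ref{lem:branch} with $K=2$, and apply the induction hypothesis first to $T_1$ and then to $T_2$. With $N=n+1$, equation \eqref{eq:g} and Propositions \ref{prop:split} and \ref{prop:convex} give
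\[
\Es{(\Ht(\T(\Xb))-t)_+}\ge\frac12\sum_a\pi_\Xb(a)g_t(a)\ge\frac1{2n}\sum_ag_t(a)=\Es{(\Ht(\R_n)-t)_+}.
\]
If $n\ge4$ and $\Xb$ does not begin with $(+1)^{n-1}$, the second inequality is strict for $t=0$. If $\Xb$ does begin with $(+1)^{n-1}$, the parent of the last vertex is a uniform element of a uniform subset, of fixed size, of the vertices of $\R_{n-1}$. It is therefore a uniform vertex, and $\T(\Xb)$ has the law of $\R_n$.
\end{proof}

\section{Stochastic domination holds up to a vanishing error}\label{sec:stoch}

Besides \eqref{eq:AF} and Theorem \ref{thm:main}, this section uses two known results.
\begin{itemize}
\item \emph{The coalescent construction} \cite[Section 2]{BBKK}. Start with one isolated vertex for each active vertex of $\T(\Xb)$, and read $\Xb$ backwards. At each $-1$, add an isolated vertex. At each $+1$, choose a uniform ordered pair of distinct trees and graft the second on the first, making its root a child of the root of the first. The final tree has the law of $\T(\Xb)$. The height of a vertex is the number of times its tree is grafted on another.
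\item \emph{Removing the first peak} \cite[Section 3.2]{BBCKK}. If $\hat\Xb$ is obtained from $\Xb$ by deleting the first entry $-1$ together with the entry $+1$ just before it, then $\Ht(\T(\Xb))$ stochastically dominates $\Ht(\T(\hat\Xb))$.
\end{itemize}

\subsection{Two consequences of the coalescent construction}

For $\Xb\in\XX_n$, let $\sigma_i=\sigma_i(\Xb)$ be the number of active vertices just after the $i$-th attachment, and let
\[
\Lambda_i=\Lambda_i(\Xb)=\sum_{l=1}^i\frac1{\sigma_l}.
\]
Note that $\sigma_1=2$ and $\sigma_{i+1}\le\sigma_i+1$. The first lemma will dispose of sequences with a lot of freezing.

\begin{lem}\label{lem:extra}
Let $1\le i\le n$ and $0<\mu\le(\Lambda_i-\log\sigma_i)/2$. For all real $y$ and $\varepsilon\in(0,1)$,
\[
\Pr{\Ht(\T(\Xb))<y+(1-\varepsilon)\mu}\le\Pr{\Ht(\R_{\sigma_i-1})<y}+e^{-\varepsilon^2\mu/2}.
\]
\end{lem}

\begin{proof}
Truncate $\Xb$ after its $i$-th attachment and run the coalescent construction. Call a tree \emph{marked} if it contains one of the $\sigma_i$ initial vertices, and call a merger \emph{internal} if both of its trees are marked. On their own, the internal mergers perform the coalescent construction of $\R_{\sigma_i-1}$. Condition on their times and on the ordered pairs of blocks of initial vertices that they join. This determines an initial vertex $V$ whose tree is grafted in a maximal number of internal mergers, and that number has the law of $\Ht(\R_{\sigma_i-1})$.

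Consider any other merger, performed among $\sigma_l$ trees of which $k$ are marked. Its outcome does not affect the law of the later internal mergers. Given our conditioning and the earlier steps, the tree of $V$ is therefore grafted with probability
\[
\frac{\sigma_l-k}{\sigma_l(\sigma_l-1)-k(k-1)}=\frac1{\sigma_l+k-1}\ge\frac1{2\sigma_l},
\]
and $k$ is fixed by the conditioning. Internal mergers contribute at most $\sum_{k=2}^{\sigma_i}1/k\le\log\sigma_i$ to $\Lambda_i$. So the additional height of $V$ is conditionally a sum of independent Bernoulli variables with mean at least $\mu$. Chernoff's bound concludes the proof.
\end{proof}

The second lemma is what turns convex comparisons into comparisons of distribution functions. Put $\Delta^+\alpha_k=(\alpha_k-\alpha_{k-1})_+$.

\begin{lem}\label{lem:flip}
Number the vertices of $\R_{K-1}$ uniformly at random, and let $d_1,\dots,d_K$ be their heights. For arbitrary integers $b_2,\dots,b_K$, set $\alpha_k=\Pr{d_1=k,\ d_j\le b_j\text{ for all }j\ge2}$. Then
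\[
\sum_{k\ge0}e^k\,\Delta^+\alpha_k\le K^{2(\sqrt e-1)}\le K^{1.3}.
\]
\end{lem}

The point is that $K^{1.3}$ is much smaller than $\mathbb{E}[e^{d_1}]$, which has order $K^{e-1}$.

\begin{proof}
In the coalescent construction, choose each pair as an unordered pair and orient it with a fair coin. Condition on all the unordered pairs, and on the coins of the mergers that do not involve the tree of vertex $1$. The number $D$ of mergers that do involve it is a sum of independent Bernoulli variables with parameters $2/l$, $2\le l\le K$.

Number these $D$ mergers starting from the last. Let $\varepsilon_l=1$ if the tree of vertex $1$ is the one grafted in merger $l$, and $\varepsilon_l=0$ otherwise. Then $\varepsilon$ is uniform on $\{0,1\}^D$ and $d_1=\varepsilon_1+\dots+\varepsilon_D$. The constraints on the vertices of the other tree in merger $l$ take the form
\[
\varepsilon_1+\dots+\varepsilon_{l-1}+(1-\varepsilon_l)\le B_l,
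\]
for an integer $B_l$ fixed by the conditioning. Call $\varepsilon$ \emph{admissible} if it satisfies all these constraints. Call $l$ \emph{tight} if $\varepsilon_1+\dots+\varepsilon_{l-1}=B_l$, and let $\tau$ be the number of tight indices.

In an admissible word, every tight index carries a $1$, and changing any other $1$ to $0$ preserves admissibility. An admissible word with $k$ ones and $2k>D+\tau$ thus has $k-\tau\ge D-k+1$ admissible neighbours with $k-1$ ones. A word with $k-1$ ones has only $D-k+1$ neighbours with $k$ ones. By double counting, the admissible words with $k$ ones and $2k>D+\tau$ are no more numerous than the admissible words with $k-1$ ones. Hence
\[
\Delta^+\alpha_k\le\Pr{\varepsilon\text{ admissible},\ d_1=k,\ 2k\le D+\tau},
\]
and the sum in the statement is at most $\mathbb{E}[e^{(D+\tau)/2}\one_{\varepsilon\text{ admissible}}]$.

Reveal $\varepsilon_1,\dots,\varepsilon_D$ in order. Whether $l$ is tight is known before $\varepsilon_l$ is revealed, and a tight index requires $\varepsilon_l=1$. Since $\sqrt e/2<1$, the conditional mean of $e^{\tau/2}\one_{\varepsilon\text{ admissible}}$ is at most $1$. Finally, $\mathbb{E}[e^{D/2}]=\prod_{l=2}^K(1+2(\sqrt e-1)/l)\le K^{2(\sqrt e-1)}$.
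\end{proof}

\subsection{Proof of Theorem \ref{thm:stoch}}

\begin{proof}
The left inequality holds because $(+1)^n\in\XX_n$. For the right one we may take $n$ large. Set
\[
\eta=1/500,\qquad r=\lceil n^{1-\eta}\rceil,\qquad K=\lfloor n^{1/10}\rfloor .
\]
Call a quantity \emph{negligible} if it is $O(n^{-\gamma})$ for some $\gamma>0$, uniformly in $\Xb$ and $h$. We must show that for integers $h$,
\begin{equation}\label{eq:goal}
\Pr{\Ht(\T(\Xb))\le h}\le\Pr{\Ht(\R_n)\le h}+\text{a negligible term}.
\end{equation}
By \eqref{eq:AF}, $\Pr{|\Ht(\R_n)-e\log n|\ge\varepsilon\log n}$ is negligible for each fixed $\varepsilon>0$. By monotonicity in $h$, it therefore suffices to treat $h\ge(e-\eta)\log n$. Moreover, \eqref{eq:goal} holds as soon as
\begin{equation}\label{eq:tall}
\Pr{\Ht(\T(\Xb))<(e+\eta)\log n}\quad\text{is negligible.}
\end{equation}

\paragraph{Sequences with a lot of freezing.} If $\Lambda_n\ge10\log n$, then Lemma \ref{lem:extra} with $i=n$, $\mu=4\log n$, $\varepsilon=1/4$ and $y=0$ gives \eqref{eq:tall}. Otherwise at most $10r\log n$ indices $l$ satisfy $\sigma_l<r$. Let $i$ and $j$ be the first and last indices with $\sigma_l\ge r$. Then $\sigma_i=r$ and $j-i+1\ge n-10r\log n$.

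If $\Lambda_j\ge(1+8\eta)\log n$, apply Lemma \ref{lem:extra} at the index $j$, with
\[
\mu=3.9\,\eta\log n,\qquad(1-\varepsilon)\mu=3.8\,\eta\log n,\qquad y=(e-2.8\,\eta)\log n .
\]
Since $n^{1-\eta}\le\sigma_j\le n+1$ and $e<2.8$, this again gives \eqref{eq:tall}. We assume from now on that $\Lambda_j<(1+8\eta)\log n$.

\paragraph{Trimming the sequence.} Truncate $\Xb$ after its $j$-th attachment. Then remove the first peak repeatedly, until the part up to the $i$-th attachment has become $(+1)^{r-1}$. Let $\Yb\in\XX_m$ be the resulting sequence. The height of $\T(\Xb)$ stochastically dominates that of $\T(\Yb)$. Since $\sigma_1,\dots,\sigma_i$ include all the values $2,\dots,r$, we have
\begin{equation}\label{eq:y}
n-10r\log n\le m\le n,\qquad\sigma_m(\Yb)\ge r,\qquad\Lambda_m(\Yb)\le(1+8\eta)\log n .
\end{equation}
If $\Yb$ has $S<r$ active vertices at some time after $r-1$, later attachments must reach each of the values $S+1,\dots,r$. Thus
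\[
\log\frac{r+1}{S+1}\le\Lambda_m(\Yb)-\sum_{k=2}^r\frac1k\le9\eta\log n+1 .
\]
So from time $r-1$ on, at least $n^{1-10\eta}/3$ vertices are active.

\paragraph{Replacing the subtrees.} Number the first $K$ vertices of $\T(\Yb)$ uniformly at random, and let $d_1,\dots,d_K$ be their heights. Let $T_1,\dots,T_K$ be the trees growing from them as in Lemma \ref{lem:branch}, with $N_1,\dots,N_K$ vertices. Let $\T^*$ be obtained by replacing each $T_p$ with a conditionally independent random recursive tree on $N_p$ vertices. We make these replacements one at a time, as in Lindeberg's method.

Consider the replacement of $T_p$. Condition on $E_1,\dots,E_K$ and on the current heights $z_q$ of the other trees. Let $Z$ and $Z^*$ be the heights of $T_p$ and of its replacement, and set
\[
G(u)=\Es{(Z-u)_+}-\Es{(Z^*-u)_+},\qquad
\alpha_k=\Pr{d_p=k,\ d_q\le h-z_q\text{ for all }q\ne p}.
\]
Theorem \ref{thm:main} gives $G(u)\ge0$, and clearly $G(u)\le e^{-u}\mathbb{E}[e^Z]$. The conditional probability that the total height is at most $h$ before the replacement, minus the same probability after it, equals
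\begin{align*}
\sum_{k\ge0}\alpha_k\big(\Pr{Z\le h-k}-\Pr{Z^*\le h-k}\big)
&=\sum_{k\ge0}\alpha_k\big(G(h-k+1)-G(h-k)\big)\\
&=\sum_{k\ge0}(\alpha_k-\alpha_{k-1})\,G(h-k+1).
\end{align*}
By Lemma \ref{lem:flip}, this is at most $e^{-h}K^{1.3}\,\mathbb{E}[e^Z]$. Averaging and summing over $p$, we get
\begin{equation}\label{eq:lindeberg}
\Pr{\Ht(\T(\Yb))\le h}-\Pr{\Ht(\T^*)\le h}\le e^{-h}K^{1.3}\sum_{p=1}^K\mathbb{E}\big[e^{\Ht(T_p)}\big].
\end{equation}

Give a vertex at height $k$ in its tree $T_p$ the weight $e^k$. The expected average weight of the active vertices starts at $1$. A freezing step leaves it unchanged, and the $l$-th attachment, for $l\ge K$, multiplies it by $1+(e-1)/\sigma_l(\Yb)$. A new vertex has $e$ times the weight of its parent. Bounding $\sum_pe^{\Ht(T_p)}$ by the total weight and using \eqref{eq:y}, we obtain
\[
\sum_{p=1}^K\mathbb{E}\big[e^{\Ht(T_p)}\big]
\le e(n+1)\exp\Bigg((e-1)\Big(\Lambda_m(\Yb)-\sum_{k=2}^K\frac1k\Big)\Bigg)=O\big(n^{e+14\eta}K^{1-e}\big).
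\]
For $h\ge(e-\eta)\log n$, the right side of \eqref{eq:lindeberg} is therefore $O(n^{15\eta}K^{-0.41})=O(n^{-0.011})$.

\paragraph{Comparing the sizes.} Let $X_p$ be the proportion of the first $r$ vertices that lie in $T_p$. From time $r-1$ on, the proportion of active vertices lying in $T_p$ is a martingale started at $X_p$. It makes at most $2n$ steps, each of size $O(n^{-1+10\eta})$. At each time its $L^2$ distance from $X_p$ is thus $O(n^{-1/2+10\eta})$. The number $N_p-rX_p$ differs from the sum of these proportions, taken just before each of the remaining $m+1-r$ attachments, by a martingale of $L^2$ norm at most $\sqrt n$. Hence
\[
\mathbb{E}\big|N_p-(m+1)X_p\big|=O(n^{1/2+10\eta}).
\]
From the same first $r$ vertices, grow a random recursive tree $\R_{m-r}$, and let $N'_1,\dots,N'_K$ be the sizes of its corresponding subtrees. The same argument gives
\[
\mathbb{E}\big|N'_p-(m+1-r)X_p\big|=O(n^{1/2+10\eta}).
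\]
As in P\'olya's urn, $(rX_1,\dots,rX_K)$ is a uniform composition of $r$ into $K$ positive parts. Each value of $rX_p$ has probability at most $(K-1)/(r-1)\le K/r$, so $\mathbb{P}(X_p<K^{-3})\le K^{-2}$. If $X_p\ge K^{-3}$ and $N_p<N'_p$, the two deviations above add up to at least $rK^{-3}$. By Markov's inequality,
\[
\Pr{N_p<N'_p\text{ for some }p}\le K^{-1}+O\big(K^4n^{-1/2+11\eta}\big),
\]
which is negligible.

Given their sizes, the $K$ subtrees of $\T^*$ are independent random recursive trees, and so are those of $\R_{m-r}$. Thus $\Pr{\Ht(\T^*)\le h}$ exceeds $\Pr{\Ht(\R_{m-r})\le h}$ by at most a negligible term. Finally, by \eqref{eq:lip} and \eqref{eq:y},
\[
\Pr{\Ht(\R_{m-r})\le h}-\Pr{\Ht(\R_n)\le h}\le\frac{n-m+r}{m-r+1}=O(n^{-\eta}\log n).
\]
Together with \eqref{eq:lindeberg}, this proves \eqref{eq:goal}.
\end{proof}

\section{Open questions}\label{sec:open}

Two problems about exact stochastic domination remain.
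\begin{enumerate}
\item[(1)] Theorem \ref{thm:stoch} does not say for which $h$ the error is zero, so it does not settle Questions (2) and (3) of \cite[Section 4]{BBCKK}. Is the error zero for every $h\ge\Es{\Ht(\R_n)}$ once $n$ is large?
\item[(2)] We have not optimized the exponent $\gamma$. Does the largest error in Theorem \ref{thm:stoch} decay faster than every power of $n$?
\end{enumerate}

\begin{thebibliography}{10}

\bibitem{AF} L.~Addario-Berry and K.~Ford. Poisson--Dirichlet branching random walks. \emph{Ann. Appl. Probab.} 23(1):283--307, 2013.

\bibitem{BBKK} \'E.~Bellin, A.~Blanc-Renaudie, E.~Kammerer and I.~Kortchemski. Uniform attachment with freezing. \emph{Ann. Appl. Probab.} 35(4):2882--2922, 2025. arXiv:2308.00493.

\bibitem{BBKK2} \'E.~Bellin, A.~Blanc-Renaudie, E.~Kammerer and I.~Kortchemski. Uniform attachment with freezing: scaling limits. arXiv preprint, 2023.

\bibitem{BC} E.~A. Bender and E.~R. Canfield. Log-concavity and related properties of the cycle index polynomials. \emph{J. Combin. Theory Ser. A} 74(1):57--70, 1996.

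\bibitem{BBCKK} A.~Brandenberger, S.~Briend, H.~Cairns, R.~Khanfir and I.~Kortchemski. Does freezing impede the growth of random recursive trees? arXiv:2505.16571, 2025.

\bibitem{EL} R.~Engel and B.~Lodewijks. High-degree vertices in uniform recursive directed acyclic graphs with freezing. arXiv:2606.09386, 2026.

\bibitem{GV} I.~Gessel and G.~Viennot. Binomial determinants, paths, and hook length formulae. \emph{Adv. Math.} 58(3):300--321, 1985.

\bibitem{KKS} E.~Kammerer, I.~Kortchemski and D.~S\'enizergues. The height of the infection tree. arXiv:2504.03526, 2025.

\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9:1141--1164, 1959.

\bibitem{Sta} R.~P. Stanley. \emph{Enumerative Combinatorics, Volume 1}. Second edition, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
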